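# The sharp ℓ^p central limit theorem for the driver site frequency spectrum, with its exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahmed, Foo and Leder proved a central limit theorem for the driver site frequency spectrum of a two-type birth–death process with growth rates $\lambda_0<\lambda_1$. It holds in $\ell^p$ for $p\ge2$ at fixed times, and for sufficiently large $p$ at a detection size. We show that both statements hold if and only if $p>2\lambda_1/(\lambda_0+\lambda_1)$. For every finite $p$ above this threshold we find the exact asymptotics of the Wasserstein distance to the limit, including the constant. At and below the threshold we find the exact rate of divergence. We also prove a functional limit theorem in the whole admissible range.

## 1. Introduction

### 1.1 The model

We use the model of [1, 2], started from one type-0 cell. A type-0 cell

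- splits into two type-0 cells at rate $\beta=a(1-v)$;
- splits into a type-0 cell and a mutant at rate $h=av$ (it *buds*);
- turns into a mutant at rate $\mu$ (it *converts*);
- dies at rate $d$.

Each mutant founds a clone. The clones are independent copies of a linear birth–death process $\mathcal C$ with $\mathcal C(0)=1$, birth rate $b_1=a+b$ and death rate $d$, where $b>0$. Put
$$\delta=d+\mu,\qquad \nu=h+\mu,\qquad \lambda=\lambda_0=\beta-\delta,\qquad \lambda_1=b_1-d .$$
Assume $\nu>0$ and $\lambda>0$, and set
$$\alpha=\frac{\lambda}{\lambda_1}\in(0,1),\qquad \gamma=\frac1{1+\alpha},\qquad p_c=2\gamma=\frac{2\lambda_1}{\lambda_0+\lambda_1}\in(1,2).$$

The type-0 population $Z_0$ survives with probability $q=\lambda/\beta$. **Unless stated otherwise, we condition on its survival.** Then $Y=\lim e^{-\lambda t}Z_0(t)$ is exponential with rate $q$.

Let $S_j(t)$ be the number of clones of size $j\ge1$ at time $t$, and let $P_j(u)=\mathbb P(\mathcal C(u)=j)$. Define
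$$m_j=\nu\int_0^\infty e^{-\lambda u}P_j(u)\,du,\qquad X_j(t)=e^{-\lambda t/2}\big(S_j(t)-Ye^{\lambda t}m_j\big).$$
A symbol without its index denotes the sequence over $j\ge1$. The index $*$ denotes the sum over $j\ge1$, so $S_*$ counts the living clones. We write $|\cdot|_p$ for the $\ell^p$ norm and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. By [2, Proposition 1],
$$m_j\sim c\,j^{-1/\gamma},\qquad c=\frac{\nu\,\Gamma(1+\alpha)}{b_1}\Big(\frac{b_1}{\lambda_1}\Big)^{\alpha}.\tag{1}$$

In [1] the integral defining $m_j$ is cut at $t$. This changes $X(t)$ by at most $\nu Ye^{-\lambda t/2}/\lambda$ in $\ell^1$, and our results hold for either centring.

Let $g,g_1,g_2,\dots$ be standard normals and $B$ a standard Brownian motion, all independent of each other and of the population. Put
$$\kappa=\frac{\nu^2(\beta+\delta)}\lambda+\mu\nu,\qquad H=\sqrt\kappa\int_0^\infty B(e^{-\lambda u})P(u)\,du,\qquad G_j=\sqrt{m_j}\,g_j+H_j .\tag{2}$$
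The norm $|H|_1$ has all moments. The covariance of $G$ is the kernel $\sigma_{j,k}$ of [1].

### 1.2 Previous results

Ahmed, Foo, Gunnarsson and Leder [2] proved the law of large numbers. They also identified the cutoff frequency $j\asymp e^{\gamma\lambda t}$ and proved a Poisson limit theorem there.

To my knowledge, the best fluctuation results for the whole spectrum are those of Ahmed, Foo and Leder [1]. Their main theorem says that $X(t)\Rightarrow\sqrt Y\,G$ stably in $\ell^p$ for $2\le p\le\infty$, jointly with $X_*(t)$. They prove an analogue at a detection size for an unspecified, sufficiently large $p$. They give no rate of convergence and no limit theorem for the process in time.

Iksanov, Kolesko and Meiners [9] and Kolesko, Kołodziejska and Meiners [13] prove central limit theorems for general branching processes counted with finite-dimensional characteristics. Henry [8] treats the neutral allelic spectrum. Functional limit theorems are known for finitely many types (Janson [11]) and for a class of superprocesses (Ren, Song and Zhang [15]). These works do not address the $\ell^p$ threshold or the rate in $\ell^p$.

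### 1.3 New results

For random sequences let $\mathcal W_{r,p}(A,A')=\inf\big\||A-A'|_p\big\|_r$, where the infimum is over all couplings of their laws. Write $\mathcal W_p=\mathcal W_{p,p}$.

Let $Q_\theta$ be the quantile function of $\mathrm{Poi}(\theta)$ and $\Phi$ the normal distribution function. Define
$$w_p(\theta)=\mathbb E\big|Q_\theta(\Phi(g))-\theta-\sqrt\theta\,g\big|^p,\qquad e_p(\theta)=\mathbb E|\mathrm{Poi}(\theta)-\theta|^p,$$
$$\mathcal J(f)=\gamma\int_0^\infty f(\theta)\,\theta^{-1-\gamma}\,d\theta .$$
The quantile coupling is optimal on the line, so $w_p(\theta)$ is the least $p$-th power cost of coupling $\mathrm{Poi}(\theta)$ with $\mathcal N(\theta,\theta)$.

**Theorem 1 (exact rate).** Let $p_c<p<\infty$. Then $0<\mathcal J(w_p)<\infty$ and, as $t\to\infty$,
$$\mathcal W_p\big(X(t),\sqrt Y G\big)\sim\Big[\Gamma(1+\gamma)\,(c/q)^\gamma\,\mathcal J(w_p)\Big]^{1/p}\,e^{-(1/2-\gamma/p)\lambda t}.$$
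The distance $\mathcal W_{1,p}(X(t),\sqrt YG)$ has the same order. Moreover, $\mathcal W_{1,\infty}(X(t),\sqrt YG)=e^{-\lambda t/2+o(t)}$.

For example, the rate in $\ell^2$ is $\exp\{-\lambda_0^2t/(2\lambda_0+2\lambda_1)\}$.

**Theorem 2 (divergence at and below the threshold).** In probability,
$$e^{(p/2-\gamma)\lambda t}\,|X(t)|_p^p\to(cY)^\gamma\mathcal J(e_p)\qquad(1\le p<p_c),$$
$$t^{-1}|X(t)|_p^p\to\gamma\lambda\,(cY)^\gamma\,\mathbb E|g|^p\qquad(p=p_c).$$
Both limits are finite and positive. In particular, $X(t)$ is not tight in $\ell^p$ for $p\le p_c$.

Put $E_j=\{j\}$ and $E_*=\{1,2,\dots\}$. For $j,k\in\{*,1,2,\dots\}$ and $s\ge0$, define
$$\begin{aligned}R_{jk}(s)=e^{-\lambda s/2}\Big[&\nu\int_0^\infty e^{-\lambda u}\,\mathbb P\big(\mathcal C(u)\in E_j,\ \mathcal C(u+s)\in E_k\big)\,du\\&+\kappa\int_0^\infty\!\!\int_0^\infty e^{-\lambda\max(u,u'-s)}P_j(u)P_k(u')\,du\,du'\Big].\end{aligned}\tag{3}$$

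**Theorem 3 (functional limit).** Let $p_c<p\le\infty$. There is a centred stationary Gaussian process $(G_*(s),G(s))_{s\in\mathbb R}$, independent of the population, with $\mathbb E\,G_j(0)G_k(s)=R_{jk}(s)$ and continuous paths in $\mathbb R\times\ell^p$. For every $L>0$,
$$\big(X_*(t+\cdot),X(t+\cdot)\big)\Rightarrow\sqrt Y\,\big(G_*(\cdot),G(\cdot)\big)$$
stably in $D([-L,L],\mathbb R\times\ell^p)$. The vector $G(0)$ has the law (2).

Let $\tau_n$ be the first time the total population $Z$ reaches size $n$. Let $W=\lim e^{-\lambda_1t}Z(t)$, which lies in $(0,\infty)$ almost surely [2].

**Corollary 4 (detection size).** For $p_c<p\le\infty$,
$$n^{-\alpha/2}\big(S_j(\tau_n)-Ye^{\lambda\tau_n}m_j\big)_{j\in\{*,1,2,\dots\}}\Rightarrow W^{-\alpha/2}\sqrt Y\,\big(G_*(0),G(0)\big)$$
stably in $\mathbb R\times\ell^p$. For $1\le p\le p_c$, the $\ell^p$ norm of the left side tends to infinity in probability.

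For the simulation parameters of [1], $p_c\approx1.17$. We do not determine the factor $e^{o(t)}$ for $p=\infty$, and we prove rates only at deterministic times.

The proofs rest on an exact representation. Given $Y$, and up to $O(t)$ clones, the spectrum is a compound Poisson vector. Its coordinates become independent Poisson variables once their intensities are given. The intensities can be coupled very accurately with a Gaussian vector, so the error comes from the Poisson noise at the cutoff scale.

## 2. Tools

Constants $C$ may depend on the model and on fixed exponents, but not on $t$, $N$ or $j$. We use the gluing lemma for couplings and the convexity of $\mathcal W_p^p$ under mixtures [16, Chapter 1 and Theorem 4.8]. We also use three published results.

**(K)** (Kendall [12]; see [3, III.11].) Let $K$ be a rate-$\lambda$ Yule process started from one individual, and let $\mathcal E=\lim e^{-\lambda t}K(t)$. Given $\mathcal E$, the jump times of $K$ form a Poisson process on $(0,\infty)$ with intensity $\mathcal E\lambda e^{\lambda s}ds$.

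**(Z)** (Zaitsev [17], in the form [4, (1.1)].) Let $V$ be a sum of independent centred vectors in $\mathbb R^D$, each of Euclidean norm at most $\tau$. For each $x>0$, one can couple $V$ with a centred Gaussian vector $V'$ of the same covariance so that
$$\mathbb P(|V-V'|_2>x)\le C_1D^2\exp\{-C_2x/(D^2\tau)\}.$$
The constants $C_1,C_2>0$ are universal.

After halving $C_2$, this also holds for a centred compound Poisson vector with jumps of norm at most $\tau$. Indeed, such a vector is a weak limit of centred binomial sums with summands bounded by $2\tau$, and the covariances converge. Take a weak limit point of the couplings and use that $\{|V-V'|_2>x\}$ is open.

**(B)** (Bobkov [6].) If $\xi_i$ are i.i.d. with mean 0 and variance 1, then for $p\ge1$,
$$\mathcal W_p\big(\xi_1+\dots+\xi_n,\sqrt n\,g\big)\le C_p\big(\mathbb E|\xi_1|^{p+2}\big)^{1/p}.$$

For $\theta\ge1$, write $\mathrm{Poi}(\theta)$ as a sum of $\lfloor\theta\rfloor$ i.i.d. Poisson variables with mean in $[1,2]$. Then (B) gives $w_p(\theta)\le C$. For $\theta\le1$ we have $e_p(\theta)\le C\theta$. Hence the continuous function $w_p$ satisfies
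$$0<w_p(\theta)\le C\min\big(1,\theta^{\min(1,p/2)}\big)\qquad(\theta>0).\tag{4}$$
In particular, $0<\mathcal J(w_p)<\infty$ for $p>p_c$.

**Lemma 5.** We have $\int_0^\infty P_j(u)\,du=1/(b_1j)$. Also, $\sup_{u\ge0}|P^{(k)}(u)|_1<\infty$ for each $k\ge0$.

*Proof.* Put $p_1=d/b_1$ and $z=(e^{\lambda_1u}-1)/(e^{\lambda_1u}-p_1)$. The classical formula for a linear birth–death process gives
$$P_j=(1-p_1z)(1-z)z^{j-1},\qquad \frac{dz}{du}=b_1(1-p_1z)(1-z).$$
So $P_j\,du=z^{j-1}dz/b_1$, which proves the first claim. By induction,
$$P_j^{(k)}=\sum_{l\le k}\pi_{kl}(z)\,(1-z)^{l+1}\partial_z^lz^{j-1}$$
for polynomials $\pi_{kl}$ not depending on $j$. The terms $(1-z)^{l+1}\partial_z^lz^{j-1}$ are nonnegative and sum over $j$ to $l!$. ∎

From now on $N>0$ is a real parameter and $\theta_j=Nm_j$.

**Lemma 6.** Let $0\le s_0<\gamma<s_1$ and $0\le f_j(N)\le C\min(\theta_j^{s_0},\theta_j^{s_1})$. Suppose that $f_j(N)\to f(\theta)$ whenever $N\to\infty$ and $\theta_j\to\theta\in(0,\infty)$. Then $\sum_jf_j(N)\le CN^\gamma$ for all $N$, and
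$$N^{-\gamma}\sum_jf_j(N)\to\int_0^\infty f(cx^{-1/\gamma})\,dx=c^\gamma\mathcal J(f).$$

*Proof.* The left side equals $\int_0^\infty f_{\lceil xN^\gamma\rceil}(N)\,dx$. By (1), $\theta_{\lceil xN^\gamma\rceil}$ is at most $Cx^{-1/\gamma}$ and tends to $cx^{-1/\gamma}$. The majorant $C\min(x^{-s_0/\gamma},x^{-s_1/\gamma})$ is integrable, so dominated convergence applies. ∎

## 3. The Poisson structure of the spectrum

### 3.1 Rays

We use the classical skeleton decomposition [3, I.12], [14]. A type-0 cell is *prolific* if it has an infinite type-0 line of descent, and *doomed* otherwise. Conditioning each cell's first event on its label gives a Markov branching process with the following rates.

- A prolific cell splits into two prolific cells at rate $\beta q=\lambda$, emits a doomed cell at rate $2\beta(1-q)=2\delta$, and buds at rate $h$.
- A doomed cell splits into two doomed cells at rate $\delta$, dies at rate $d\beta/\delta$, converts at rate $\mu\beta/\delta$, and buds at rate $h$.

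If $\delta=0$, there are no doomed cells.

On survival the ancestor is prolific. At each split into two prolific cells, let the first daughter continue her mother's line and the second begin a new line. A *ray* consists of one such line, the doomed families it emits, and all clones founded from the line or from those families.

The three kinds of event along a line are independent Poisson streams. Hence the rays, each viewed from its birth time, are i.i.d. and independent of the birth times.

The number $K(t)$ of rays is a rate-$\lambda$ Yule process. Without conditioning on survival, $K(t)$ is $\mathrm{Bin}(Z_0(t),q)$ given $Z_0(t)$. Thus $e^{-\lambda t}K(t)\to qY$. By (K), given $Y$, the rays other than the initial one are born according to a Poisson process with intensity $qY\lambda e^{\lambda s}ds$ on $(0,\infty)$.

When $\mu>0$, a mutation can remove a type-0 cell, so mutations are not Poisson given $Z_0$. The next lemma shows that they still have the law of a Cox process, with a different intensity. The case $h=0$ is a nonstationary version of an identity of Clifford and Wei [7].

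Throughout, $U$ denotes an independent exponential variable of rate $\lambda$.

**Lemma 7.** The ages at which a ray produces mutants have the law of a Cox process with an intensity $\chi\ge0$. This intensity satisfies $\sup_s\|\chi(s)\|_r<\infty$ for all $r<\infty$, and
$$q\,\mathbb E\chi(U)=\nu,\qquad q\,\mathbb E[\chi(U)\chi(U+s)]=\kappa\quad(s\ge0).\tag{5}$$

*Proof.* Put $\rho=h\delta+\mu\beta$. Fix a continuous, compactly supported $f:[0,\infty)\to[0,1]$. Let $1-\omega(s)=\mathbb E\prod(1-f(T))$, where $T$ runs over the mutation times in the family of a doomed cell present at time $s$. The backward equation is
$$\omega'=\lambda\omega+\delta\omega^2-f\,(h+\mu\beta/\delta-h\omega).$$
So $\psi=\delta\omega$ is the unique solution of
$$\psi'=\lambda\psi+\psi^2-f\,(\rho-h\psi)\tag{6}$$
that vanishes to the right of the support of $f$. If $\delta=0$, then $\rho=0$ and we take $\psi=0$. For the whole ray, the exponential formula for Poisson processes gives
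$$\mathbb E\prod(1-f(T))=\exp\Big\{-\int_0^\infty(hf+2\psi)\,ds\Big\}.\tag{7}$$
Therefore the law of the ray's mutation process depends only on $(\lambda,h,\rho)$.

*Case $h>0$.* Replace $(\mu,d,\beta)$ by $(0,\rho/h,\lambda+\rho/h)$ and keep $h$. This preserves $(\lambda,h,\rho)$. In the new ray, mutations do not affect the type-0 cells. They therefore form a Cox process with intensity $\chi=h(1+A)$, where $A$ counts the doomed cells.

The chain $A$ starts at 0. From state $k$ it jumps up at rate $(k+2)\rho/h$ and down at rate $k(\lambda+\rho/h)$. It is stochastically dominated by its stationary law, whose weights are proportional to $(k+1)(\rho/(\rho+\lambda h))^k$. This gives the moment bounds.

*Case $h=0$.* Now $\rho>0$. Let $\chi=|O|_2^2$, where $O(0)=0$, $dO=-\frac\lambda2O\,ds+\sqrt{\rho/2}\,d\mathbf B$, and $\mathbf B$ is a four-dimensional Brownian motion. Then $\chi$ has bounded moments, drift $2\rho-\lambda\chi$, and quadratic variation rate $2\rho\chi$. By Itô's formula and (6),
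$$\exp\Big\{-\int_0^sf\chi-\frac{\psi(s)\chi(s)}\rho-2\int_s^\infty\psi\Big\}$$
is a bounded martingale. Hence $\mathbb E\exp(-\int f\chi)$ equals the right side of (7), as required.

*Proof of (5).* Put $\bar\chi=h+2\rho/\lambda$. In both cases $\chi(0)=h$, and the generator $\mathcal L$ of $\chi$ satisfies
$$\mathcal Lx=\lambda(\bar\chi-x),\qquad \mathcal Lx^2=\lambda(3\bar\chi x-2x^2-h^2).$$
Apply the resolvent identity $\mathbb EF(\chi(U))=F(h)+\lambda^{-1}\mathbb E\,\mathcal LF(\chi(U))$ to $F(x)=x$ and $F(x)=x^2$. It gives
$$\mathbb E\chi(U)=h+\rho/\lambda=\nu/q,\qquad \mathbb E\chi(U)^2=\bar\chi\,\mathbb E\chi(U).$$
Since $\mathbb E[\chi(u+s)\mid\chi(u)]=\bar\chi+e^{-\lambda s}(\chi(u)-\bar\chi)$, we obtain $q\,\mathbb E[\chi(U)\chi(U+s)]=\nu\bar\chi=\kappa$. ∎

### 3.2 A compound Poisson version

Let $\xi(u)$ be the spectrum of one ray at age $u$, with $\xi(u)=0$ for $u<0$. By Lemma 7,
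$$\big\||\xi(u)|_1\big\|_r\le C(1+|u|).\tag{8}$$

Put $\phi(u)=\chi(U-u)\mathbf 1_{\{u\le U\}}$ and $\eta=\int_0^\infty\phi(u)P(u)\,du$. In the Cox realisation, given $\phi$, the variables $\xi_j(U)$ are independent $\mathrm{Poi}(\eta_j)$. Lemma 7 and the lack of memory of $U$ give
$$q\,\mathbb E\phi(u)=\nu e^{-\lambda u},\qquad q\,\mathbb E\phi(u)\phi(u')=\kappa e^{-\lambda\max(u,u')},\qquad \mathbb E\phi(u)^r\le Ce^{-\lambda u}.\tag{9}$$

Take a $\mathrm{Poi}(qN)$ number of independent copies of $(\phi,\eta,\xi(U))$. Let $\Lambda^N$ be the sum of the vectors $\eta$, and $\Sigma^N$ the sum of the vectors $\xi(U)$. Both have mean $Nm$. **Given $\Lambda^N$, the coordinates $\Sigma_j^N$ are independent $\mathrm{Poi}(\Lambda_j^N)$.**

To relate this to the population, delete the initial ray. Then extend the Poisson process of ray births to all of $\mathbb R$, with the same intensity $qY\lambda e^{\lambda s}ds$. This adds a $\mathrm{Poi}(qY)$ number of independent rays, with birth times distributed as $-U$.

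Call the resulting spectrum $\tilde S(t)$, and define $\tilde X$ from $\tilde S$ as $X$ was defined from $S$. By construction and (8),
$$\mathrm{Law}\big(\tilde S(t)\mid Y\big)=\mathrm{Law}(\Sigma^N)\big|_{N=Ye^{\lambda t}},\qquad \big\||S(t)-\tilde S(t)|_1\big\|_r\le C(1+t).\tag{10}$$

**Lemma 8.** For each $r\ge1$, uniformly in $N$ and $j$:

1. $\operatorname{Var}\Lambda_j^N\le C\theta_j/j$ and $\mathbb EH_j^2\le Cm_j/j$;
2. $\|\Sigma_j^N-\theta_j\|_r\le C(1+\sqrt{\theta_j})$;
3. $\big\|\sqrt{\Lambda_j^N}-\sqrt{\theta_j}\big\|_r\le Cj^{-1/2}$;
4. $\mathbb E(\Lambda_j^N)^r\le C\theta_j$ whenever $\theta_j\le1$.

*Proof.* For integers $k\ge1$, Hölder's inequality, Lemma 5 and (9) give
$$\mathbb E\eta_j^k\le\Big(\int P_j\Big)^{k-1}\int P_j(u)\,\mathbb E\phi(u)^k\,du\le Cj^{1-k}m_j .$$
The formula for Poisson moments then gives $\mathbb E\xi_j(U)^k\le Cm_j$. So the $k$-th cumulants of $\Lambda_j^N$ and $\Sigma_j^N$ are nonnegative and at most $Cj^{1-k}\theta_j$ and $C\theta_j$, respectively. This proves part 4. It also proves part 1, because $\mathbb EH_j^2=q\,\mathbb E\eta_j^2$ by (9).

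Let $r$ be even. If the cumulants of a variable up to order $r$ lie in $[0,Cx]$, its $r$-th central moment is at most $C(x+x^{r/2})$. This proves part 2, and also
$$\|j\Lambda_j^N-j\theta_j\|_r\le C(1+\sqrt{j\theta_j}).$$
Part 3 follows from $|\sqrt x-\sqrt y|\le\min(|x-y|/\sqrt y,\sqrt{|x-y|})$. ∎

## 4. Finite-dimensional distributions

**Proposition 9.** The finite-dimensional distributions in Theorem 3 converge stably, both for $X$ and for $\tilde X$.

*Proof.* By (10) it suffices to treat $\tilde X$. Fix finitely many real numbers $c_l,s_l$ and indices $j_l\in\{*,1,2,\dots\}$. Put
$$F(u)=\sum_lc_le^{-\lambda s_l/2}\xi_{j_l}(u+s_l),\qquad\varepsilon=e^{-\lambda t/2}.$$
Given $Y$, the variable $\sum_lc_l\tilde X_{j_l}(t+s_l)$ is $\varepsilon$ times the compensated sum of $F(t-s)$ over the rays, where $s$ is the birth time. The function $F$ vanishes for large negative $u$, and $\|F(u)\|_3\le C(1+|u|)$ by (8).

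Fix $T>0$. Let $\mathcal G_T$ be generated by $Y$, the initial ray, and the entire histories of the rays born by time $T$. These rays and their compensator contribute $O_{\mathbb P}(t\varepsilon)$. Given $\mathcal G_T$, the characteristic function at 1 of the remaining sum has logarithm
$$qY\varepsilon^{-2}\int_{-\infty}^{t-T}\lambda e^{-\lambda u}\,\mathbb E\big[e^{i\varepsilon F(u)}-1-i\varepsilon F(u)\big]\,du\;\longrightarrow\;-\frac{qY}2\int_{\mathbb R}\lambda e^{-\lambda u}\,\mathbb EF(u)^2\,du .$$
The fields $\mathcal G_T$ increase to a field for which $X$ and $\tilde X$ are measurable. Approximating a bounded test variable by its conditional expectations therefore gives stable convergence. The limit is $\sqrt Y$ times an independent Gaussian family.

Shifting $u$ in the last integral shows that this family is stationary. Its covariance at lag $s\ge0$ is $e^{-\lambda s/2}q\,\mathbb E[\xi_j(U)\xi_k(U+s)]$.

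In this expectation, pairs consisting of one clone counted twice give the first term of (3). Pairs of distinct clones, of age $u$ at time $U$ and age $u'$ at time $U+s$, have intensity
$$\mathbb E\big[\chi(U-u)\chi(U+s-u');\ U\ge\max(u,u'-s)\big]=\frac\kappa q\,e^{-\lambda\max(u,u'-s)},$$
by (5). This gives the second term of (3). ∎

## 5. Gaussian coupling of the intensities

The vector $\Lambda^N$ fluctuates on the scale $\sqrt N$. We show that it is Gaussian up to an error smaller than any power of $N$. As in [4], we apply (Z) after a finite-dimensional reduction. The smoothness in Lemma 5 keeps the dimension small.

**Proposition 10.** Fix $r\ge2$ and $\varepsilon>0$. Then, for all $N>0$,
$$\mathcal W_{r,1}\big(\Lambda^N-Nm,\ \sqrt N H\big)\le C(1+N)^\varepsilon .$$

*Proof.* For $N\le2$, the $\ell^1$ norms of both vectors are bounded in $L^r$. So let $N>2$. It suffices to prove the bound $CN^{9\varepsilon}$.

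Put
$$\zeta(u)=\sum_i\phi_i(u)-N\nu e^{-\lambda u},\qquad\Xi(u)=\sqrt{\kappa N}\,B(e^{-\lambda u}).$$
Then $\Lambda^N-Nm=\int\zeta P$ and $\sqrt NH=\int\Xi P$. By (9), $\zeta$ and $\Xi$ are centred and have the same covariance. Minkowski's inequality gives the crude bound
$$\|\zeta(u)\|_r+\|\Xi(u)\|_r\le CNe^{-\lambda u/r}.\tag{11}$$

*Reduction to finite dimension.* Let $T=(r/\lambda)\log N$, and fix an integer $k\ge1/\varepsilon$. Divide $[0,T]$ into $\lceil TN^\varepsilon\rceil$ equal intervals. On each, let $\hat P$ be the Taylor polynomial of $P$ of degree $k-1$ at the left endpoint. Put $\hat P=0$ on $(T,\infty)$. By Lemma 5,
$$|P(u)-\hat P(u)|_1\le C/N+\mathbf 1_{\{u>T\}},\qquad\hat P(u)=\sum_{l=1}^Df_l(u)\,y_l .$$
Here the $f_l$ are scalar functions with $|f_l|\le1$, the $y_l$ are vectors with $|y_l|_1\le C$, and $D\le CN^{2\varepsilon}$.

By (11), replacing $P$ with $\hat P$ changes $\int\zeta P$ and $\int\Xi P$ by $O(1)$ in $L^r(\ell^1)$. Let $V=(\int f_l\zeta)_{l\le D}$ and $V'=(\int f_l\Xi)_{l\le D}$. By gluing,
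$$\mathcal W_{r,1}\big(\Lambda^N-Nm,\sqrt NH\big)\le C+C\sqrt D\;\mathcal W_{r,2}(V,V').\tag{12}$$

*Truncation.* The vector $V$ is centred compound Poisson, and $V'$ is Gaussian with the same covariance. Each jump of $V$ has norm at most $\sqrt D\,I$, where $I=\int\phi$. By (9), $I$ has all moments.

Split the jumps according to whether $I\le N^\varepsilon$. This writes $V=V_1+V_2$ with independent centred parts, where
$$\big\||V_2|_2\big\|_r\le CN\sqrt D\,\big\|I\mathbf 1_{\{I>N^\varepsilon\}}\big\|_r\le C.$$
Write $V'\overset d=V_1'+V_2'$ with independent Gaussian parts of matching covariances. Equivalence of Gaussian moments gives $\||V_2'|_2\|_r\le C\||V_2|_2\|_2\le C$.

*Coupling.* Apply (Z) to $V_1$ with $\tau=\sqrt DN^\varepsilon$ and $x=D^3N^{2\varepsilon}$. It gives
$$\mathbb P(|V_1-V_1'|_2>x)\le CD^2e^{-N^\varepsilon/C}.$$
The $L^{2r}$ norms of $|V_1|_2$ and $|V_1'|_2$ are bounded by a power of $N$. By Cauchy–Schwarz,
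$$\big\||V_1-V_1'|_2\big\|_r\le x+C\le CN^{8\varepsilon}.$$
Thus $\mathcal W_{r,2}(V,V')\le CN^{8\varepsilon}$, and (12) completes the proof. ∎

## 6. Proofs of Theorems 1 and 2

By (10), $\mathcal W_p(X(t),\tilde X(t))\le C(1+t)e^{-\lambda t/2}$. This is negligible for finite $p$, so we may work with $\tilde X$.

### 6.1 The upper bound in Theorem 1

Couple $\Lambda=\Lambda^N$ with $H$ by Proposition 10, taking $r\ge\max(2,p)$ and $\varepsilon<\gamma/p$. Let $(g_j)$ be independent of $(\Lambda,H)$, and put $\Sigma_j=Q_{\Lambda_j}(\Phi(g_j))$. Then $\Sigma$ has the law of $\Sigma^N$, and
$$\Sigma-Nm-\sqrt NG=\Delta+\Delta'+\big(\Lambda-Nm-\sqrt NH\big),$$
where
$$\Delta_j=\Sigma_j-\Lambda_j-\sqrt{\Lambda_j}\,g_j,\qquad\Delta_j'=\big(\sqrt{\Lambda_j}-\sqrt{\theta_j}\big)g_j .$$

Put $s_1=\min(1,p/2)$, which exceeds $\gamma$. By (4) and Jensen's inequality,
$$\mathbb E|\Delta_j|^p=\mathbb Ew_p(\Lambda_j)\le C\min(1,\theta_j^{s_1}).$$
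The same bound holds for $\mathbb E|\Delta_j'|^p$, by parts 3 and 4 of Lemma 8 and, when $p<2$, Jensen's inequality.

Suppose $N\to\infty$ and $\theta_j\to\theta\in(0,\infty)$. Then $j\to\infty$, and Lemma 8 gives $\Lambda_j\to\theta$ in probability. Hence $\mathbb E|\Delta_j|^p\to w_p(\theta)$. By part 3 of that lemma, $\mathbb E|\Delta_j'|^p\to0$.

Let $\mathcal D(N)=\mathcal W_p^p(\Sigma^N-Nm,\sqrt NG)$. Lemma 6 and Minkowski's inequality now yield
$$\mathcal D(N)\le C(1+N)^\gamma,\qquad\limsup_{N\to\infty}N^{-\gamma}\mathcal D(N)\le c^\gamma\mathcal J(w_p).$$
Take $N=Ye^{\lambda t}$ and average over $Y$. By (10), convexity and the reverse Fatou lemma,
$$\limsup_{t\to\infty}e^{(p/2-\gamma)\lambda t}\,\mathcal W_p^p\big(\tilde X(t),\sqrt YG\big)\le c^\gamma\mathcal J(w_p)\,\mathbb EY^\gamma .\tag{13}$$
Here $\mathbb EY^\gamma=\Gamma(1+\gamma)q^{-\gamma}$.

### 6.2 The matching lower bound

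Choose an optimal coupling for each $t$. By gluing, realise it as $(\tilde X(t),Y,X',Y')$, where $(\tilde X(t),Y)$ has its original law and $(X',Y')\overset d=(\sqrt YG,Y)$. The coupling need not have $Y=Y'$. We first show that $Y-Y'\to0$ in probability.

By Proposition 9, these quadruples are tight in the product topology. Consider any limit point $(A,Y,A',Y')$. Both $(A,Y)$ and $(A',Y')$ have the law of $(\sqrt YG,Y)$, and (13) forces $A=A'$.

By (2) and part 1 of Lemma 8, $k^{-1}\sum_{j\le k}G_j^2/m_j\to1$ in probability. So $Y$ and $Y'$ are both the limit in probability of $k^{-1}\sum_{j\le k}A_j^2/m_j$. Hence $Y=Y'$ in every limit point, which proves the claim.

Now fix $x>0$. Put $j=\lceil xe^{\gamma\lambda t}\rceil$ and $\vartheta=cx^{-1/\gamma}$. By (10) and part 1 of Lemma 8,
$$\big(e^{\lambda t/2}\tilde X_j(t),Y\big)\Rightarrow\big(\mathrm{Poi}(Y\vartheta)-Y\vartheta,\ Y\big),\qquad\big(e^{\lambda t/2}X_j',Y'\big)\Rightarrow\big(\sqrt{Y\vartheta}\,g,\ Y\big).$$
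Every joint limit point has $Y=Y'$. Given $Y$, it therefore couples a centred Poisson variable with a centred normal variable, both of variance $Y\vartheta$. By lower semicontinuity,
$$\liminf_{t\to\infty}e^{p\lambda t/2}\,\mathbb E|\tilde X_j(t)-X_j'|^p\ge\mathbb Ew_p(Y\vartheta).$$
Write the sum over $j$ as an integral over $x$, as in Lemma 6. Fatou's lemma gives
$$\liminf_{t\to\infty}e^{(p/2-\gamma)\lambda t}\,\mathbb E|\tilde X(t)-X'|_p^p\ge\int_0^\infty\mathbb Ew_p(cYx^{-1/\gamma})\,dx=c^\gamma\mathcal J(w_p)\,\mathbb EY^\gamma .$$
With (13), this proves the asymptotic formula in Theorem 1.

### 6.3 The distances $\mathcal W_{1,p}$

The upper bounds follow from $\mathcal W_{1,\infty}\le\mathcal W_{1,p}\le\mathcal W_p$. For $\mathcal W_{1,\infty}$, take $p$ arbitrarily large.

For the lower bounds, let $p_c<p\le\infty$. Fix a large constant $K$ and put
$$\mathcal I=\{j>Ke^{\gamma\lambda t}\},\qquad F(x)=|(x_j^-)_{j\in\mathcal I}|_p,\qquad M=|(\sqrt{m_j})_{j\in\mathcal I}|_p .$$
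The function $F$ is 1-Lipschitz on $\ell^p$. Since $S_j\ge0$, we have $X_j(t)^-\le Ye^{\lambda t/2}m_j$. Hence, by (1),
$$\mathbb EF(X(t))\le CK^{-1/(2\gamma)}M.$$
Since $\operatorname{Var}G_j\ge m_j$, Jensen's inequality for the norm gives
$$\mathbb EF(\sqrt YG)\ge(2\pi)^{-1/2}\,\mathbb E[\sqrt Y]\,M.$$
For large fixed $K$, it follows that $\mathcal W_{1,p}\ge M/C$. By (1), $M\asymp e^{-(1/2-\gamma/p)\lambda t}$. This completes the proof of Theorem 1. ∎

### 6.4 Proof of Theorem 2

Let $1\le p\le p_c$. Take independent unit-rate Poisson processes, one for each $j$, independent of $\Lambda^N$. Evaluate the $j$-th at $\Lambda_j^N$ and at $\theta_j$. This couples $\Sigma^N$ with independent variables $\Pi_j\sim\mathrm{Poi}(\theta_j)$ so that
$$\mathbb E|\Sigma^N-\Pi|_1=\mathbb E|\Lambda^N-Nm|_1\le C\sum_j\sqrt{\theta_j/j}\le C\sqrt N.\tag{14}$$

Put $A_N=\sum_j|\Pi_j-\theta_j|^p$. By independence, for $N\ge1$,
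$$\operatorname{Var}A_N\le\sum_je_{2p}(\theta_j)\le C\sum_j(\theta_j+\theta_j^p)\le CN^p.\tag{15}$$

We have $e_p(\theta)\le C\min(\theta^{p/2},\theta)$. If $p<p_c$, Lemma 6 therefore gives
$$\mathbb EA_N\sim(cN)^\gamma\mathcal J(e_p).$$

Suppose $p=p_c$. For fixed $\varepsilon>0$, the indices $j>\varepsilon N^\gamma$ contribute $O(N^\gamma)$ to $\mathbb EA_N$. The other indices satisfy $\theta_j\ge\varepsilon^{-1/\gamma}/C$. We have $e_p(\theta)\sim\theta^\gamma\,\mathbb E|g|^p$ as $\theta\to\infty$, and $m_j^\gamma\sim c^\gamma/j$. Letting $N\to\infty$ and then $\varepsilon\to0$ gives
$$\mathbb EA_N\sim\mathbb E|g|^p\,(cN)^\gamma\,\gamma\log N.$$

In both cases $\mathbb EA_N/N^{p/2}\to\infty$. By (14) and (15), $|\Sigma^N-Nm|_p^p/\mathbb EA_N\to1$ in probability. Condition on $Y$, set $N=Ye^{\lambda t}$, and apply (10). ∎

## 7. Proofs of Theorem 3 and Corollary 4

It suffices to treat $p_c<p<\infty$, since $\ell^p$ embeds continuously in $\ell^\infty$. In Steps 1–4 we do not condition on survival. Tightness and convergence in probability then pass to the conditioned law.

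Fix $L$ and let $t\ge L$. Put
$$N=e^{\lambda t},\qquad J=N^\gamma,\qquad I_t=[t-L,t+L],\qquad\sigma_j=1+t+\sqrt{Nm_j},$$
$$\bar S_j(s)=S_j(s)-Ye^{\lambda s}m_j,\qquad\bar Z_0(s)=Z_0(s)-Ye^{\lambda s}.$$

**Step 1: moments.** For every $r\ge2$ and $s\in I_t$,
$$\|\bar S_j(s)\|_r\le C\sigma_j,\quad\|S_j(s)\|_r\le C\sigma_j^2,\quad\|Z_0(s)\|_2\le CN,\quad\|\bar Z_0(s)\|_2\le C\sqrt N.\tag{16}$$

On survival, the first bound follows from (10) and part 2 of Lemma 8. On extinction, $Y=0$ and $S_j$ is at most the number of events in one doomed family. That number has all moments, because the family's jump chain is a random walk with bounded steps and negative drift, stopped at 0.

The second bound follows from the first, and the third is standard. The fourth follows from the branching identity $\mathbb E\bar Z_0(s)^2=e^{\lambda s}\operatorname{Var}Y$.

**Step 2: tightness of each coordinate.** Define
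$$(\mathcal Ax)_j=b_1(j-1)x_{j-1}+d(j+1)x_{j+1}-(b_1+d)jx_j .$$
The forward equations $P'=\mathcal AP$ give $\lambda m_j=(\mathcal Am)_j+\nu\mathbf 1_{\{j=1\}}$ and $\lambda m_*=\nu-d\,m_1$. Compensating the jumps of the counts therefore gives, pathwise,
$$\bar S_j(s)=\bar S_j(0)+\int_0^s\big[(\mathcal A\bar S)_j+\nu\bar Z_0\mathbf 1_{\{j=1\}}\big](u)\,du+M_j(s),\tag{17}$$
$$\bar S_*(s)=\bar S_*(0)+\int_0^s\big[\nu\bar Z_0-d\,\bar S_1\big](u)\,du+M_*(s).$$
Here $M_j$ and $M_*$ are martingales with jumps of size one. Their predictable brackets have respective densities
$$b_1(j-1)S_{j-1}+d(j+1)S_{j+1}+(b_1+d)jS_j+\nu Z_0\mathbf 1_{\{j=1\}}\quad\text{and}\quad\nu Z_0+d\,S_1 .$$

Fix one coordinate. By (16), its drift divided by $\sqrt N$ and its bracket density divided by $N$ are bounded in $L^2$ on $I_t$, uniformly in $t$. By Cauchy–Schwarz, their integrals from $t-L$ have tight Hölder-$\frac12$ constants.

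The rescaled martingale increments are then tight by [10, Theorem VI.4.13], and their jumps tend to zero. The values at time $t-L$ are tight by Proposition 9; on extinction they tend to zero. So $X_j(t+\cdot)$ is tight, with continuous limit points.

**Step 3: sizes up to the cutoff.** For a martingale started at 0 with jumps bounded by one, the Burkholder–Rosenthal inequality states that
$$\big\|\sup|M|\big\|_r\le C\big(\|\langle M\rangle\|_{r/2}^{1/2}+1\big),\qquad r\ge2.$$

Let $j\ge2$, and consider a subinterval of $I_t$ of length at most $1/j$. By (16), the initial value of $\bar S_j$ and the integral of the absolute drift in (17) have $L^r$ norm at most $C\sigma_j$. The bracket increment has $L^{r/2}$ norm at most $C\sigma_j^2$. So the supremum of $|\bar S_j|$ on the subinterval has $L^r$ norm at most $C\sigma_j$. Covering $I_t$ by $O(j)$ such intervals gives
$$\Big\|\sup_{I_t}|\bar S_j|\Big\|_r\le Cj^{1/r}\sigma_j .\tag{18}$$

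Since $p>2\gamma$, we can choose $r\ge\max(2,p)$ with $1+p/r<p/(2\gamma)$. For $k\ge1$, (18) gives
$$N^{-p/2}\,\mathbb E\sum_{k<j\le J}\sup_{I_t}|\bar S_j|^p\le C\sum_{j>k}j^{p/r-p/(2\gamma)}+C(1+t)^pN^{\gamma(1+p/r)-p/2}.\tag{19}$$
The first term tends to zero as $k\to\infty$. The second tends to zero as $t\to\infty$.

**Step 4: sizes beyond the cutoff.** A large clone passes through many sizes during $I_t$, so summing (18) over $j>J$ would lose too much. We count clones instead.

Let $A(k)$ be the number of clones that reach size at least $k$ by time $t+L$. Doob's inequality gives $\mathbb P(\sup_{s\le u}\mathcal C(s)\ge k)\le e^{\lambda_1u}/k$. Hence
$$\mathbb EA(k)\le CN\int_0^\infty e^{-\lambda u}\min(1,e^{\lambda_1u}/k)\,du\le CNk^{-\alpha}.$$
Since $NJ^{-\alpha}=J$, we have $A(J)=O_{\mathbb P}(J)$. With $K=N^{2/\alpha}$, we have $A(K)=0$ with probability tending to one.

For $j>J$ we have $Nm_j\le C$. Summing $r$-th moments in (18) gives
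$$\Big\|\max_{J<j\le K}\sup_{I_t}S_j\Big\|_r\le CK^{2/r}(1+t).$$
As $r$ is arbitrary, $\sup_{j>J}\sup_{I_t}S_j=O_{\mathbb P}(N^\varepsilon)$ for every $\varepsilon>0$. Consequently,
$$\sup_{I_t}\sum_{j>J}S_j^p\le A(J)\Big(\sup_{j>J}\sup_{I_t}S_j\Big)^{p-1}=O_{\mathbb P}\big(N^{\gamma+(p-1)\varepsilon}\big).$$
Also $\sum_{j>J}(Nm_j)^p\le CJ$. Since $\gamma<p/2$, a small $\varepsilon$ gives
$$N^{-p/2}\sup_{I_t}\sum_{j>J}|\bar S_j|^p\to0\quad\text{in probability.}\tag{20}$$

**Step 5: conclusion.** Condition on survival again. By Step 2 and Proposition 9, every finite set of coordinates converges stably as a process, with a continuous limit.

By (18) and Fatou's lemma, $\mathbb E\sup_{|s|\le L}|G_j(s)|^p\le Cj^{p/r}m_j^{p/2}$ for $j\ge2$. This is summable for the $r$ chosen in Step 3. So $G(\cdot)$ has continuous paths in $\ell^p$.

By (19) and (20), for every $\varepsilon>0$,
$$\lim_{k\to\infty}\limsup_{t\to\infty}\ \mathbb P\Big(\sup_{|s|\le L}\sum_{j>k}|X_j(t+s)|^p>\varepsilon\Big)=0 .$$
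This remains true after conditioning on any event of positive probability. The approximation theorem [5, Theorem 3.2], applied under each such conditional law, proves Theorem 3. ∎

**Proof of Corollary 4.** Put $t_n=\lambda_1^{-1}\log n$ and $\Theta=-\lambda_1^{-1}\log W$. By [2, Lemma 1], $\tau_n-t_n\to\Theta$ almost surely. Since the convergence in Theorem 3 is stable, it holds along $t_n$ jointly with this convergence.

The evaluation map $(x,s)\mapsto x(s)$ is continuous at continuous paths $x$. Truncate $\tau_n-t_n$ to $[-L,L]$, and then let $L\to\infty$. For $p>p_c$ this gives, stably in $\mathbb R\times\ell^p$,
$$\big(X_*(\tau_n),X(\tau_n)\big)\Rightarrow\sqrt Y\,\big(G_*(\Theta),G(\Theta)\big).$$
The Gaussian process is stationary and independent of the population. So its value at $\Theta$ has the law of its value at 0, and is still independent of the population. Multiplying by $n^{-\alpha/2}e^{\lambda\tau_n/2}\to W^{-\alpha/2}$ proves the first assertion.

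Now let $1\le p\le p_c$. By (1), $\sum_jm_j^{p/2}=\infty$, so $\sum_jm_j^{p/2}|g_j|^p=\infty$ almost surely by the three-series theorem. Since $H\in\ell^1$, (2) gives $|G|_p=\infty$ almost surely. The first $k$ coordinates converge in law by the first assertion. Letting $k\to\infty$ shows that the $\ell^p$ norm tends to infinity in probability. ∎
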